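\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\Rem}{\mathcal R}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bo}{{\boldsymbol 0}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Asymptotics with respect to a germ, without blow-ups]
{Asymptotic expansions with respect to\\ an analytic germ, without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

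\begin{abstract}
Mozo Fern\'andez and Sch\"afke proved that a holomorphic function on a sector in an analytic germ $P$ can be written as $F(P(\bx),\bx)$, with $F$ in a normal form and with a loss of at most a factor $1/|t|$ in the estimates of $F(t,\bx)$. Their proof is an induction along a monomialization of $P$. We prove the theorem with one interpolation formula, the maximum principle and one division. The loss is reduced to $|t|^{-1+1/m}$, where $m$ is the largest multiplicity of an irreducible factor of $P$, and this exponent is optimal for every $P$. The Ramis--Sibuya theorem with respect to a germ follows.
\end{abstract}

\maketitle

\section{Introduction}

Divergent series in several variables can often be summed by treating one function $P(\bx)$ of the variables as a new variable $t$. Monomials play this role in the work of J.~Martinet and J.-P.~Ramis \cite{MR} on resonant foliations, and in that of M.~Canalis-Durand, J.~Mozo Fern\'andez and R.~Sch\"afke \cite{CDMS} on doubly singular differential equations. In \cite{MS}, the last two authors developed the theory for an arbitrary analytic germ $P$. Tauberian theorems \cite{CMS} and applications to partial differential equations \cite{CH,CL} followed.

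The main theorem of this theory is \cite[Theorem 4.7]{MS}. To a function $f$ holomorphic where $a<\arg P(\bx)<b$, it attaches a function $T_\ell f(t,\bx)$ on the product of an ordinary sector and a polydisk, which gives back $f$ for $t=P(\bx)$ and inherits the estimates of $f$ up to a factor $1/|t|$. Through this operator, the Ramis--Sibuya theorem, Watson's lemma and Borel--Laplace summation pass from one variable to germs.

The proof in \cite{MS} first settles the monomial case by Laurent expansions. It then proceeds by induction on the number of blow-ups and ramifications that bring $P$ to normal crossings. At each blow-up, the differences of local solutions are divided by $t-P$ with bounds, and the solutions are glued by solving a Cousin problem with bounds and parameters. The theorem is recalled without proof in \cite{CMS}, and we know of no other proof.

Our aim is a direct proof. We read the theorem as an extension problem: $f$ has to be extended from the hypersurface $P=t$ to a fixed polydisk. This hypersurface is a finite branched cover of a polydisk $B\subset\CC^{d-1}$, so interpolation in the last variable extends $f$. The interpolation formula has small denominators where sheets meet. By the maximum principle, however, it only has to be estimated over the distinguished boundary of $B$, and $B$ can be chosen so that the denominators are at least $c|t|^{1-1/m}$ there. No blow-up, induction or gluing is needed, and monomials need no separate treatment.

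The tools are classical. The interpolation formula is that of Lagrange, in the residue form due to Ch.~Hermite \cite{He}. Bounded extension from a fixed hypersurface of a polydisk, under conditions on its position near the distinguished boundary, was studied by H.~Alexander \cite{Al} and by A.~Andreotti and W.~Stoll \cite{AS}; for general extension formulas see B.~Berndtsson \cite{Be}. We use none of these extension theorems. From \cite{MS} we keep the plan of constructing some extension first and normalizing it afterwards, and the idea of the uniqueness proof. Our contribution is the construction of that extension by interpolation, with the sharp estimate as the hypersurface degenerates. No result of \cite{MS} is assumed.

Section~\ref{prelim} contains the choice of $B$ and the division by $P-t$. The theorem is stated in Section~\ref{statement} and proved in Section~\ref{mainproof}. In Section~\ref{asymp} we deduce the characterization of asymptotic and Gevrey expansions by means of $T_\ell$, and the Ramis--Sibuya theorem for germs. Section~\ref{examples} treats the cusp and shows that our exponent is optimal. The results of \cite{MS} on the behaviour of expansions under blow-ups are not discussed here.

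\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $d\geq2$. We write $D(\bo;\bR)$ for the open polydisk in $\CC^d$ of polyradius $\bR$, and $D(\bo;\rho)$ if all radii equal $\rho$. The holomorphic functions on $U$ form the space $\OO(U)$, and the bounded ones the space $\OO_b(U)$. We put $\OO=\CC\{\bx\}$, $\hat\OO=\CC[[\bx]]$ and $\mathfrak m=(x_1,\dots,x_d)$, and we identify a function holomorphic near $\bo$ with its Taylor series. For $0<b-a\leq2\pi$, let
$$V(a,b;\sigma)=\{t\in\CC:\ 0<|t|<\sigma,\ a<\arg t<b\}.$$

A germ $P\in\OO\setminus\{0\}$ with $P(\bo)=0$ is fixed. We denote by $m$ the largest multiplicity of an irreducible factor of $P$ in $\OO$, and put
$$\kappa=1-1/m,\qquad\text{so that } 0\leq\kappa<1 .$$
We also fix an injective linear form $\ell:\NN^d\to\RR_+$, $\ell(\bbe)=\sum\ell_j\beta_j$. For $g=\sum g_\bbe\bx^\bbe\neq0$, let $v_\ell(g)$ be the exponent that minimizes $\ell$ among those with $g_\bbe\neq0$. Put
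$$\Delta=\Delta_\ell(P)=\{g\in\hat\OO:\ g_\bbe=0\text{ for all }\bbe\in v_\ell(P)+\NN^d\}.$$

For $\mu>0$, let $D_\mu=D(\bo;(\mu^{\ell_1},\dots,\mu^{\ell_d}))$, and let $\BB_\mu$ be the Banach algebra of series with $\|g\|_\mu=\sum|g_\bbe|\mu^{\ell(\bbe)}<\infty$. Its elements are holomorphic on $D_\mu$ and satisfy $|g|\leq\|g\|_\mu$ on $\overline{D_\mu}$. In the other direction, Cauchy's inequalities give
\begin{equation}\label{cauchy}
\|g\|_\mu\leq2^d\sup_{2D_\mu}|g|\qquad\text{for }g\in\OO_b(2D_\mu).
\end{equation}
If $g\in\OO\setminus\{0\}$ and $\bal=v_\ell(g)$, dominated convergence gives
\begin{equation}\label{dominant}
\mu^{-\ell(\bal)}\|g-g_\bal\bx^\bal\|_\mu
=\sum_{\ell(\bbe)>\ell(\bal)}|g_\bbe|\,\mu^{\ell(\bbe)-\ell(\bal)}\longrightarrow0
\qquad\text{as }\mu\to0 .
\end{equation}
Hence, for small $\mu$, the function $g$ has no zero on the torus $|x_j|=\mu^{\ell_j}$, $1\leq j\leq d$, which is the distinguished boundary of $D_\mu$. This observation holds in any number of variables.

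\subsection{Preparation}
We use the following standard consequence of the Weierstrass preparation theorem and of unique factorization in $\OO$ (see \cite[Chapter 0, \S1]{GH}). In suitable linear coordinates $(\bz,y)\in\CC^{d-1}\times\CC$,
$$P=U\,W_1^{m_1}\cdots W_k^{m_k},$$
where $U$ is a unit, the $W_i$ are distinct irreducible Weierstrass polynomials in $y$, and the discriminant $\delta(\bz)$ of $W=W_1\cdots W_k$ is not identically zero. Here $m=\max m_i$.

\begin{lemma}\label{prep}
Let $P$ be holomorphic on $D(\bo;\bR)$. There are a polydisk $B\subset\CC^{d-1}$ and a disk $Y\subset\CC$, centered at the origin, such that the set of points with $(\bz,y)\in\overline B\times\overline Y$ lies in $D(\bo;\bR)$, and there are $n\geq1$ and $c,\sigma_0>0$, with the following properties.
\begin{enumerate}
\item For $\bz\in\overline B$ and $|t|<\sigma_0$, the function $P(\bz,\cdot)-t$ has $n$ zeros in $Y$, counted with multiplicity, and none on $\partial Y$.
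\item Let $\Gamma$ be the distinguished boundary of $B$. Then $|\partial_yP|\geq c|P|^\kappa$ at all points of $\Gamma\times\overline Y$ where $0<|P|<\sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y$, and then $B$, so small that $\overline B\times\overline Y$ lies in $D(\bo;\bR)$, that the factorization holds near this set with $U\neq0$, and that all roots of $W(\bz,\cdot)$ lie in $Y$ for $\bz\in\overline B$. By the observation after \eqref{dominant}, applied to $\delta$, we can choose $B$ so that moreover $\delta$ has no zero on $\Gamma$. If $\sigma_0\leq\min_{\overline B\times\partial Y}|P|$, Rouch\'e's theorem gives (1) with $n=\sum m_i\deg W_i$.

Let $p\in\Gamma\times\overline Y$ be a zero of $P$. The roots of $W$ over $\Gamma$ are simple, so exactly one $W_i$ vanishes at $p$, and $\partial_yW_i(p)\neq0$. Thus $P=uW_i^{m_i}$ with $u(p)\neq0$, and in
$$\partial_yP=W_i^{m_i-1}\,(m_iu\,\partial_yW_i+W_i\,\partial_yu)$$
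the second factor does not vanish at $p$. On a neighborhood of $p$ we therefore have $|\partial_yP|\geq c_p|P|^{1-1/m_i}\geq c_p|P|^\kappa$ with some $c_p>0$. Finitely many such open neighborhoods cover the zeros of $P$ in the compact set $\Gamma\times\overline Y$. On the rest of that set $|P|$ has a positive lower bound, and (2) holds once $\sigma_0$ is smaller than this bound.
\end{proof}

\subsection{Generalised Weierstrass Division}
The next lemma, stated in the original coordinates $\bx$, is the division theorem of \cite{AHV,Ga} (compare \cite[Lemma 2.6]{MS}) with the divisor $P-t$ in place of $P$. The usual proof by a geometric series in a Banach algebra of power series, as in \cite{GR}, allows this change.

\begin{lemma}\label{division}
For every sufficiently small $\mu>0$ there is $\tau>0$ such that, for $|t|<\tau$, every $g\in\BB_\mu$ has a unique decomposition
$$g=(P-t)\,q+r,\qquad q\in\BB_\mu,\quad r\in\BB_\mu\cap\Delta .$$
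The linear operator $\Rem_t:g\mapsto r$ has norm at most $2$ and is holomorphic in $t$.
\end{lemma}

\begin{proof}
Let $\bal=v_\ell(P)$ and $\tau=\frac14|P_\bal|\mu^{\ell(\bal)}$. By \eqref{dominant}, $\|P-P_\bal\bx^\bal\|_\mu\leq\tau$ for small $\mu$. Separating the monomials divisible by $\bx^\bal$ from the others, write $h\in\BB_\mu$ as $h=P_\bal\bx^\bal\,Qh+Sh$. The map $h\mapsto(Qh,Sh)$ is a bijection from $\BB_\mu$ onto $\BB_\mu\times(\BB_\mu\cap\Delta)$, with $\|Q\|\leq1/(4\tau)$ and $\|S\|\leq1$. Now
$$(P-t)\,Qh+Sh=h-N_th,\qquad\text{where }N_th=(t+P_\bal\bx^\bal-P)\,Qh,$$
and $\|N_t\|\leq\frac12$ for $|t|<\tau$. So the equation $g=h-N_th$ has exactly one solution $h$, and $\Rem_t=S\sum_{j\geq0}N_t^j$.
\end{proof}

\section{Functions on sectors with respect to an analytic germ}\label{statement}

\begin{definition}\label{sector}
Let $P$ be holomorphic on $D(\bo;\bR)$. A \emph{$P$-sector} is a set
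$$\Pi=\Pi_P(a,b;\bR)=\{\bx\in D(\bo;\bR):\ P(\bx)\neq0,\ a<\arg P(\bx)<b\}.$$
For $f\in\OO(\Pi)$ we put $M_f(t)=\sup\{|f(\bx)|:\ \bx\in\Pi,\ P(\bx)=t\}\in[0,\infty]$.
\end{definition}

The following is \cite[Theorem 4.7]{MS}, with a stronger estimate.

\begin{theorem}\label{main}
There are $\rho,L>0$ and $0<\sigma\leq1$, depending only on $P$, $\ell$ and $\bR$, such that $|P|<\sigma$ on $D(\bo;\rho)$ and the following holds for every $P$-sector $\Pi=\Pi_P(a,b;\bR)$ and every $f\in\OO(\Pi)$.
\begin{enumerate}
\item There is exactly one holomorphic function $T_\ell f$ on $V(a,b;\sigma)\times D(\bo;\rho)$ such that $T_\ell f(t,\cdot)\in\Delta_\ell(P)$ for all $t$ and
$$T_\ell f(P(\bx),\bx)=f(\bx)\qquad\text{for }\bx\in\Pi\cap D(\bo;\rho).$$
\item On $V(a,b;\sigma)\times D(\bo;\rho)$ we have
$$|T_\ell f(t,\bx)|\leq L\,|t|^{-\kappa}M_f(t).$$
In particular, if $|f|\leq K(|P|)$ on $\Pi$ for some function $K$, then
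$|T_\ell f(t,\bx)|\leq L\,K(|t|)/|t|$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $P$ has no repeated factor, then $\kappa=0$ and $T_\ell$ maps bounded functions to bounded functions. The theorem and its proof also apply to functions with values in a Banach space, which is the setting of \cite{CMS}.
\end{remark}

\begin{remark}
The definition printed in \cite{MS} removes the coordinate hyperplanes from $\Pi$. Call the resulting set $\Pi^*$. It differs from $\Pi$ only if some $x_j$ does not divide $P$. In that case (1) fails on $\Pi^*$ for $f=1/x_j$, because $T_\ell f(P(\bx),\bx)$ would be holomorphic across $x_j=0$. So (1) has to be read with Definition~\ref{sector}.

For functions that satisfy an estimate, the two definitions agree: \emph{if $f\in\OO(\Pi^*)$ and $|f|\leq K(|P|)$ with $K$ finite-valued, then $f$ extends to $\Pi$ with the same bound.} Indeed, suppose that $\{x_j=0\}$ meets $\Pi$. Then $P$ is not constant on this hyperplane, since $P(\bo)=0$. Hence, at the points of $\Pi\cap\{x_j=0\}$ outside an analytic subset of $\Pi$ of codimension at least two, the other $x_i$ are nonzero and $(x_j,P)$ is part of a system of local coordinates. In these coordinates $f$ is bounded on each small punctured disk on which only $x_j$ varies, so its Laurent series in $x_j$ has no negative powers. Thus $f$ extends across these points, and then to $\Pi$, because analytic sets of codimension two are removable. Finally, no component of a hypersurface $P=t\neq0$ lies in a coordinate hyperplane, so the bound persists on it by continuity.
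\end{remark}

\section{Proof of Theorem \ref{main}}\label{mainproof}

We first extend $f$ from each hypersurface $P=t$, ignoring the condition involving $\Delta$. We keep the notation of Lemma~\ref{prep}, and let $\Omega$ be the neighborhood of $\bo$ given by $(\bz,y)\in B\times Y$.

\begin{lemma}\label{extension}
There is $L_0>0$, depending only on $P$ and $\bR$, with the following property. For every $f\in\OO(\Pi)$ there is a holomorphic function $F$ on $V(a,b;\sigma_0)\times\Omega$ such that $F(t,\bx)=f(\bx)$ whenever $t=P(\bx)$, and
$$|F(t,\bx)|\leq L_0\,|t|^{-\kappa}M_f(t).$$
\end{lemma}

\begin{proof}
The difference quotient
$$H(\bz,y,w)=\frac{P(\bz,w)-P(\bz,y)}{w-y}=\int_0^1(\partial_yP)\bigl(\bz,y+\theta(w-y)\bigr)\,d\theta$$
is holomorphic near $\overline B\times\overline Y\times\overline Y$. Let $C$ be the maximum of $|H|$ on this set. For $t\in V=V(a,b;\sigma_0)$, $\bz\in\overline B$ and $y\in Y$, put
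\begin{equation}\label{formula}
F(t,\bz,y)=\sum_{\eta\in Y,\ P(\bz,\eta)=t}\ \Res_{w=\eta}\ \frac{f(\bz,w)\,H(\bz,y,w)}{P(\bz,w)-t}.
\end{equation}
The sum is finite by Lemma~\ref{prep}(1). Its terms are defined because the points $(\bz,\eta)$ belong to the open set $\Pi$.

\emph{Holomorphy.} Fix $(t_0,\bz_0)\in V\times\overline B$. Around the zeros of $P(\bz_0,\cdot)-t_0$ choose disjoint closed disks $Y_j\subset Y$ with $\{\bz_0\}\times Y_j\subset\Pi$. For $(t,\bz)$ near $(t_0,\bz_0)$, compactness shows that $\{\bz\}\times Y_j\subset\Pi$, and that every zero of $P(\bz,\cdot)-t$ in $\overline Y$ is interior to some $Y_j$. For these $(t,\bz)$,
$$F(t,\bz,y)=\frac1{2\pi i}\sum_j\int_{\partial Y_j}\frac{f(\bz,w)\,H(\bz,y,w)}{P(\bz,w)-t}\,dw .$$
The contours are fixed. Hence $F$ is continuous on $V\times\overline B\times Y$ and holomorphic on $V\times B\times Y$.

\emph{Interpolation.} If $t=P(\bz,y)$, the fraction in \eqref{formula} equals $f(\bz,w)/(w-y)$, and $y$ is one of the points $\eta$. Hence $F(t,\bz,y)=f(\bz,y)$.

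\emph{Estimate.} Let $\bz\in\Gamma$. By Lemma~\ref{prep}(2), each $\eta$ in \eqref{formula} satisfies $|\partial_yP(\bz,\eta)|\geq c|t|^\kappa>0$. So these zeros are simple, and
$$|F(t,\bz,y)|=\Bigl|\sum_\eta\frac{f(\bz,\eta)\,H(\bz,y,\eta)}{\partial_yP(\bz,\eta)}\Bigr|
\leq\frac{nC}{c}\,|t|^{-\kappa}M_f(t).$$
By the maximum principle on the polydisk $B$, with $t$ and $y$ fixed, the same bound holds for all $\bz\in B$.
\end{proof}

Uniqueness will follow from the next lemma, in which the radii are arbitrary.

\begin{lemma}\label{unique}
Let $P$ be holomorphic on $D(\bo;\rho')$, and let $G$ be holomorphic on $V(a,b;\sigma')\times D(\bo;\rho')$. If $G(t,\cdot)\in\Delta$ for all $t$, and $G(t,\bx)=0$ whenever $t=P(\bx)$, then $G=0$.
\end{lemma}

\begin{proof}
The function $P(\bx)-t$ of $(t,\bx)$ has no critical point, so $G=(P-t)q$ with $q$ holomorphic on the domain of $G$. Take $\mu,\tau$ as in Lemma~\ref{division}, with $\overline{2D_\mu}\subset D(\bo;\rho')$. By \eqref{cauchy}, $G(t,\cdot)$ and $q(t,\cdot)$ belong to $\BB_\mu$. For $|t|<\tau$, the two decompositions $(P-t)q+0$ and $(P-t)\cdot0+G$ of $G(t,\cdot)$ must coincide, so $G(t,\cdot)=0$. The identity theorem gives $G=0$.
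\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu,\tau$ as in Lemma~\ref{division}, with $\overline{2D_\mu}\subset\Omega$. Put $\sigma=\min(\sigma_0,\tau/2,1)$, and choose $\rho$ so that $D(\bo;\rho)\subset D_\mu$ and $|P|<\sigma$ on $D(\bo;\rho)$. These choices do not involve $a$, $b$ or $f$.

Let $F$ be given by Lemma~\ref{extension}. By Cauchy's inequalities on $2D_\mu$, the Taylor series of $F(t,\cdot)$ converges in $\BB_\mu$, locally uniformly in $t$. So $t\mapsto F(t,\cdot)$ is holomorphic with values in $\BB_\mu$. Define
$$T_\ell f(t,\cdot)=\Rem_t\bigl(F(t,\cdot)\bigr),\qquad t\in V(a,b;\sigma).$$
This is holomorphic in $t$ with values in $\BB_\mu\cap\Delta$, hence holomorphic in $(t,\bx)$. It differs from $F(t,\cdot)$ by a multiple of $P-t$, so $T_\ell f(P(\bx),\bx)=f(\bx)$ on $\Pi\cap D(\bo;\rho)$. By Lemma~\ref{unique}, it is the only function with these properties. Finally, by \eqref{cauchy} and Lemma~\ref{extension},
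$$|T_\ell f(t,\bx)|\leq2\,\|F(t,\cdot)\|_\mu\leq2^{d+1}L_0\,|t|^{-\kappa}M_f(t).$$
This is (2) with $L=2^{d+1}L_0$. Its last assertion follows from $M_f(t)\leq K(|t|)$ and $|t|^{-\kappa}\leq|t|^{-1}$.
\end{proof}

Lemma~\ref{unique} also shows that $T_\ell$ is linear, and that restricting $f$ to a smaller $P$-sector does not change $T_\ell f$ on the common domain.

\section{Asymptotic and Gevrey expansions with respect to a germ}\label{asymp}

We now deduce Theorems 4.9, 7.3 and 7.18 of \cite{MS}, again without blow-ups. For $s>0$, we call a sequence of positive numbers \emph{$s$-Gevrey} if its $N$-th term is at most $CA^NN!^s$ for some constants $C,A$.

\begin{definition}\label{defasymp}
A series $\hat f\in\hat\OO$ is the \emph{$P$-asymptotic expansion} of $f\in\OO(\Pi)$ if there are $r>0$, functions $f_N\in\OO_b(D(\bo;r))$ tending to $\hat f$ in the $\mathfrak m$-adic topology, and constants $K_N$ such that
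$$|f_N|\leq K_N\ \text{ on }D(\bo;r),\qquad|f-f_N|\leq K_N|P|^N\ \text{ on }\Pi\cap D(\bo;r).$$
The expansion is \emph{$P$-$s$-Gevrey} if this is possible with an $s$-Gevrey sequence $(K_N)$.
\end{definition}

These are Definitions 4.3 and 7.1 of \cite{MS}. The former also requires $f_N\equiv\hat f$ modulo $P^N$, which the next proof shows to be automatic.

\begin{theorem}\label{standard}
The series $\hat f$ is the $P$-asymptotic expansion of $f$ if and only if, after reducing $\sigma$ and $\rho$, there are $g_j\in\OO_b(D(\bo;\rho))\cap\Delta$ and constants $C_N$ such that $\hat f=\sum_jg_jP^j$ and
\begin{equation}\label{expansion}
|g_N(\bx)|\leq C_N,\qquad\Bigl|T_\ell f(t,\bx)-\sum_{j<N}g_j(\bx)t^j\Bigr|\leq C_N|t|^N
\end{equation}
on $V(a,b;\sigma)\times D(\bo;\rho)$ for all $N$. One can then take $f_N=\sum_{j<N}g_jP^j$. The expansion is $P$-$s$-Gevrey if and only if $(C_N)$ can be chosen $s$-Gevrey.
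\end{theorem}

\begin{proof}
If \eqref{expansion} holds, substitute $t=P(\bx)$. The stated $f_N$ then satisfy Definition~\ref{defasymp} with $K_N=C_0+\dots+C_N$.

Conversely, let $f_N$ and $K_N$ be given. After restriction we may assume $D(\bo;\bR)=D(\bo;r)$. Let $\mu,\tau$ be as in the proof of Theorem~\ref{main}. By uniqueness, $T_\ell f_N(t,\cdot)=\Rem_tf_N$. This is holomorphic on the whole disk $|t|<\tau$, with norm at most $2^{d+1}K_N$. Hence
$$\Rem_tf_N=\sum_jg_{N,j}\,t^j,\qquad g_{N,j}\in\BB_\mu\cap\Delta,\quad\|g_{N,j}\|_\mu\leq2^{d+1}K_N\tau^{-j}.$$
Theorem~\ref{main}, applied to $f-f_N$, gives
\begin{equation}\label{approx}
|T_\ell f(t,\bx)-(\Rem_tf_N)(\bx)|\leq LK_N|t|^{N-\kappa}.
\end{equation}
Since $\kappa<1$, it follows that $(\Rem_tf_N-\Rem_tf_{N+1})(\bx)=o(|t|^{N-1})$ as $t\to0$ in the sector. So $g_j=g_{N,j}$ is independent of $N>j$. Using \eqref{approx} for $N+1$, and $|t|<\min(1,\tau/2)$, we obtain \eqref{expansion} with $C_N=(L+2^{d+2}\tau^{-N})K_{N+1}$. Substituting $t=P(\bx)$ in $\Rem_tf_N$ gives $f_N\equiv\sum_{j<N}g_jP^j$ modulo $P^N$, and so $\hat f=\sum_j g_jP^j$.

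Both passages between $(K_N)$ and $(C_N)$ preserve $s$-Gevrey sequences.
\end{proof}

We recall the Ramis--Sibuya theorem in one variable (see \cite[Theorem XI-2-3]{HS}, and \cite[Chapter 7]{Ba} for values in a Banach space $E$). Let finitely many sectors $V_j=V(a_j,b_j;\sigma)$ cover $0<|t|<\sigma$. Let $G_j:V_j\to E$ be bounded and holomorphic, with $\|G_i-G_j\|=O(\exp(-\gamma|t|^{-1/s}))$ on $V_i\cap V_j$ for some $\gamma>0$. Then there is a series $\sum c_kt^k\in E[[t]]$ such that, for every $j$ and on every proper subsector of $V_j$,
\begin{equation}\label{classical}
\|c_N\|\leq C_N,\qquad\Bigl\|G_j(t)-\sum_{k<N}c_kt^k\Bigr\|\leq C_N|t|^N
\end{equation}
with some $s$-Gevrey sequence $(C_N)$.

\begin{theorem}\label{RS}
Let finitely many $P$-sectors $\Pi_j=\Pi_P(a_j,b_j;\bR)$ cover $D(\bo;\bR)\setminus\{P=0\}$. Let $h_j\in\OO_b(\Pi_j)$ satisfy
$$|h_i-h_j|=O\bigl(\exp(-\gamma|P|^{-1/s})\bigr)\quad\text{on }\Pi_i\cap\Pi_j$$
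for some $\gamma>0$. Then the $h_j$ have a common $P$-$s$-Gevrey asymptotic expansion.
\end{theorem}

\begin{proof}
Since $P$ is an open map, the sectors $V_j=V(a_j,b_j;\sigma)$ cover $0<|t|<\sigma$. Put $G_j(t)=t\,T_\ell h_j(t,\cdot)$, with values in the Banach space $E=\OO_b(D(\bo;\rho))\cap\Delta$. Theorem~\ref{main} gives $\|G_j(t)\|=O(|t|^{1/m})$. Applied to $h_i-h_j$ over each component of $V_i\cap V_j$, it gives $\|G_i-G_j\|=O(\exp(-\gamma|t|^{-1/s}))$.

Hence \eqref{classical} holds on proper subsectors $V_i'\subset V_i$, which we choose to cover $0<|t|<\sigma/2$. On $V_j\cap V_i'$, write $G_j=G_i+(G_j-G_i)$ and use
$$\exp(-\gamma|t|^{-1/s})\leq(s/\gamma)^{sN}N!^s|t|^N .$$
This gives \eqref{classical} on all of $V(a_j,b_j;\sigma/2)$, with a larger $s$-Gevrey sequence. As $G_j(t)\to0$ for $t\to0$, we have $c_0=0$. Division by $t$ yields \eqref{expansion} for each $h_j$, with $g_k=c_{k+1}$ and $s$-Gevrey constants. By Theorem~\ref{standard}, $\sum_k c_{k+1}P^k$ is the required expansion.
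\end{proof}

\section{Examples}\label{examples}

\subsection{First example}
Let $P=y^2-z^3$, and choose $\ell$ so that $v_\ell(P)$ is the exponent of $y^2$. Then $\Delta$ consists of the series of degree at most one in $y$. With $w=\sqrt{t+z^3}$, formula \eqref{formula} reads
$$F(t,z,y)=\frac{f(z,w)+f(z,-w)}2+y\,\frac{f(z,w)-f(z,-w)}{2w}.$$
This already lies in $\Delta$, so $F=T_\ell f$. The denominator $w$ vanishes where $z^3=-t$. But $|w|^2\geq\varepsilon^3/2$ on the circle $|z|=\varepsilon$ when $|t|<\varepsilon^3/2$, and the maximum principle in $z$ gives $|F|\leq L\,M_f(t)$.

\subsection{Second example}
The exponent $\kappa$ in Theorem~\ref{main} is optimal for every germ $P$. Write $P=p^mu$ with $p$ irreducible, and take $\bR$ so small that $p$ and $u$ are bounded and holomorphic on $D(\bo;\bR)$. Fix a branch of $t^\kappa$ on $a<\arg t<b$, and put
$$g=p^{m-1}u,\qquad f=g/P^\kappa\in\OO(\Pi).$$
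Then $|f|=|u|^{1/m}$ is bounded, and $T_\ell f(t,\cdot)=t^{-\kappa}\Rem_tg$ by uniqueness. As $t\to0$, $\Rem_tg$ tends to $\Rem_0g$, which is nonzero because $P$ does not divide $g$. So $\sup_\bx|T_\ell f(t,\bx)|$ is of exact order $|t|^{-\kappa}$. For $P=x_1^2x_2$ this is the example of S.~Kamimoto reported in \cite[Example 3.10]{MS}.

\end{document}
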